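\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\x}{\mathbf{x}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\spn}{\operatorname{span}}

\title{On the Necessity of the Robertson Conditions\\ for the Symmetry Operators of Painlev\'e Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daud\'e, Kamran and Nicoleau proved that the Killing tensors of a Painlev\'e metric define commuting symmetry operators of the Laplacian when the generalized Robertson conditions hold. We determine when the converse is true. Locally, it holds for all metrics with given block dimensions if and only if no collection of two or more blocks has total dimension six. In particular it holds in dimension $n\leq5$, and it fails in every dimension $n\geq6$, already for St\"ackel metrics. We give normal forms near generic points for all the metrics whose operators commute. On a closed manifold the converse holds in every dimension, for arbitrary lower-order terms in the operators, and with no assumption on the singular set of the separable coordinates other than that it be nowhere dense. As a consequence, there is no non-trivial $R$-separation of the Helmholtz equation on a closed Painlev\'e manifold.
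\end{abstract}

\noindent\emph{Key words:} Painlev\'e metrics; Killing tensors; symmetry operators; Robertson conditions; pre-Robertson conditions; $R$-separability

\section{Introduction and statement of results}

The Hamilton--Jacobi equation of a Painlev\'e metric separates into $r$ groups of variables, and its geodesic flow has $r$ quadratic first integrals in involution \cite{CR,DKN}. St\"ackel metrics correspond to groups of one variable each. Daud\'e, Kamran and Nicoleau \cite[Theorems~1.4 and~1.5]{DKN} showed that if the Ricci tensor is block-diagonal, then the Helmholtz equation separates too, and the first integrals give rise to operators commuting with the Laplacian. The purpose of this paper is to replace this sufficient condition by necessary and sufficient ones, both locally and on closed manifolds.

Let us review what is known for St\"ackel metrics. Eisenhart \cite{Eis} identified the Robertson conditions with the diagonality of the Ricci tensor. Benenti, Chanu and Rastelli \cite{BCR} proved that the symmetry operators commute if and only if the off-diagonal Ricci components solve a first-order system, called the pre-Robertson conditions. The Robertson conditions themselves were stated to be necessary in \cite{DV1}, and this claim was withdrawn in \cite{DV2}. B\l aszak, Doma\'nski, Sergyeyev and Szablikowski \cite{BDSS} then obtained the equivalence of the two sets of conditions for St\"ackel matrices with monomial entries (see however Example~\ref{ex:mon}). Symmetry operators with lower-order corrections correspond to $R$-separation \cite{KM}. Finally, a St\"ackel system can always be quantized if the Laplace--Beltrami operator is itself modified \cite{KrM}, whereas here this operator is kept fixed. To our knowledge, the three theorems below are new even in the St\"ackel case.

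All metrics are smooth and Riemannian. Let $\x=(\x^1,\dots,\x^r)$ be coordinates on a box (a product of intervals), the group $\x^\alpha$ consisting of $l_\alpha$ variables, with $n=\sum l_\alpha$. A generalized St\"ackel matrix is an invertible $r\times r$ matrix $S=(s_{\alpha a})$ whose row $s_\alpha$ depends only on $\x^\alpha$. We denote its cofactors by $s^{\alpha a}$ and set
\[
D=\det S,\qquad D_\alpha=s^{\alpha1},\qquad h_\alpha=D_\alpha/D.
\]
Assume that $h_\alpha>0$, and let $G_\alpha$ be Riemannian metrics in the variables $\x^\alpha$. The associated \emph{Painlev\'e metric} and its Killing tensors are
\begin{equation}\label{pain}
g=\sum_\alpha h_\alpha^{-1}G_\alpha,\qquad K_{(a)}=\sum_\alpha\frac{s^{\alpha a}}{D}\,G_\alpha^{-1},\quad 1\leq a\leq r.
\end{equation}
We allow $r=1$. Let $\K$ be the real span of the $K_{(a)}$, which we also view as endomorphisms, and let $\Delta_K=\nabla_iK^{ij}\nabla_j$. We write $\nabla_\alpha$, $\dv_\alpha$, $\Delta_\alpha$ for the gradient, divergence and Laplacian of $G_\alpha$, and $\partial_\alpha$ for the derivative with respect to any one variable of $\x^\alpha$. A function \emph{splits} if it has the form $\prod f_\alpha(\x^\alpha)$. It is a \emph{St\"ackel multiplier} if it has the form $\sum h_\alpha v_\alpha(\x^\alpha)$.

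Define $\psi>0$ and $V_\alpha$ by
\begin{equation}\label{psi}
\psi^4=\frac{1}{D^2\prod_\alpha h_\alpha^{l_\alpha}}=\frac{D^{n-2}}{\prod_\alpha D_\alpha^{l_\alpha}},\qquad V_\alpha=\frac{\Delta_\alpha\psi}{\psi}.
\end{equation}
Thus $1/\psi$ is the factor $R$ of \cite[Theorem~1.6]{DKN}. Since $\partial_\alpha\log|D|=-\partial_\alpha\log h_\alpha$, the $h_\alpha$ determine $\psi$ up to a constant factor. By \cite[Section~6.1]{DKN}, the Ricci tensor satisfies
\begin{equation}\label{ric}
R_{i_\alpha j_\beta}=-3\,\partial_{i_\alpha}\partial_{j_\beta}\log\psi,\qquad\alpha\neq\beta.
\end{equation}
We shall compare three properties.
\begin{itemize}
\item[(R)] The generalized Robertson conditions hold: $\psi$ splits, or equivalently the Ricci tensor is block-diagonal.
\item[(C)] $[\Delta_g,\Delta_K]=0$ for all $K\in\K$.
\item[(Q)] Every $K\in\K$ is the principal symbol of a second-order differential operator commuting with $\Delta_g$.
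\end{itemize}
It is proved in \cite{DKN} that (R) implies (C), and clearly (C) implies (Q). Our starting point is the following block version of the criteria of \cite{BCR,KM}.

\begin{Proposition}\label{prop}\quad
\begin{enumerate}
\item[$1)$] Property {\rm(C)} holds if and only if each $V_\alpha$ depends only on $\x^\alpha$. The operators $\Delta_K$ then commute pairwise.
\item[$2)$] Property {\rm(Q)} holds if and only if $V=\sum h_\alpha V_\alpha$ is a St\"ackel multiplier. This means that the Helmholtz equation is $R$-separable, in the sense that
\[
\psi\,\Delta_g\,\psi^{-1}=\sum_\alpha h_\alpha\big(\Delta_\alpha-v_\alpha(\x^\alpha)\big).
\]
It is enough to check {\rm(Q)} for one tensor $K\in\K$ having $r$ distinct eigenvalues on a dense set.
\end{enumerate}
\end{Proposition}

Our first theorem gives the exact range of validity of the local converse.

\begin{Theorem}\label{thm:six}
Let $l_1,\dots,l_r$ be positive integers. Property {\rm(C)} is equivalent to {\rm(R)} for all Painlev\'e metrics with these block dimensions if and only if there is no set $J\subset\{1,\dots,r\}$ such that
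\begin{equation}\label{six}
|J|\geq2\qquad\text{and}\qquad\sum_{\alpha\in J}l_\alpha=6.
\end{equation}
In particular, {\rm(C)} and {\rm(R)} are equivalent if $n\leq5$, while for every $n\geq6$ there are St\"ackel metrics satisfying {\rm(C)} but not {\rm(R)}.
\end{Theorem}

We next turn to global statements. Separable coordinates usually have singularities, such as the umbilics of an ellipsoid, so we adopt a definition which allows them.

\begin{Definition}\label{def}
A \emph{Painlev\'e manifold} is a connected Riemannian manifold $(M,g)$ with an $r$-dimensional space $\K$ of smooth Killing two-tensors on $M$, such that a dense open subset of $M$ is covered by charts in which $g$ and $\K$ are given by \eqref{pain}.
\end{Definition}

\begin{Theorem}\label{thm:closed}
On a closed Painlev\'e manifold of any dimension, the following are equivalent.
\begin{enumerate}
\item[$1)$] Every $K\in\K$ commutes with the Ricci endomorphism, that is, {\rm(R)} holds in every Painlev\'e chart.
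\item[$2)$] The operators $\Delta_K$, $K\in\K$, commute pairwise on $M$.
\item[$3)$] Every $K\in\K$ is the principal symbol of a differential operator on $M$ commuting with $\Delta_g$.
\item[$4)$] A dense open subset of $M$ is covered by Painlev\'e charts in which the Helmholtz equation is $R$-separable.
\end{enumerate}
\end{Theorem}

Compactness cannot be weakened to completeness (Example~\ref{ex:hyp}). Locally, (Q) does not imply (R) even when $n=3$ (Example~\ref{ex:Q}).

Our last theorem describes all the metrics satisfying (C). It involves the warped products
\begin{equation}\label{warp}
g=g_B+\sum_\nu w_\nu g_\nu.
\end{equation}
Here $g_B$ is a Painlev\'e metric in groups $\x^1,\dots,\x^m$, the $1/w_\nu$ are positive St\"ackel multipliers of $g_B$, and the fibres $g_\nu$ are Painlev\'e metrics of dimensions $n_\nu$ in disjoint sets of further groups. The sum may be empty. We distinguish four types.

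\begin{itemize}
\item[(I)] $m=1$, with $g_B$ and $w_\nu$ arbitrary.

\item[(II)] $m\geq2$, each group of the base is a single variable $z_\alpha$, and for some functions $P_\alpha$ and constants $c_\nu$, $e_\nu$,
\[
g_B=\sum_{\alpha=1}^m\prod_{\beta\neq\alpha}(z_\alpha-z_\beta)\,\frac{dz_\alpha^2}{P_\alpha(z_\alpha)},\qquad w_\nu=c_\nu\prod_{\alpha=1}^m(z_\alpha-e_\nu).
\]

\item[(III)] $m=2$ and $g_B=(z_1-z_2)(G_1+G_2)$, with $z_\alpha(\x^\alpha)$ non-constant. Say that a pair $(\xi(\x^1),\eta(\x^2))$ has degree $d$ if $z_1=\phi(\xi)$ and $z_2=\phi(\eta)$ for a real rational function $\phi$ of degree $d$, and degree $\infty$ if $\xi$ or $\eta$ is constant. We require that $w_\nu=(z_1-z_2)/(\xi_\nu-\eta_\nu)$ for pairs of degrees $d_\nu\leq\infty$. We also require that, for a pair $(\xi,\eta)$ of degree $d\in\{1,2\}$ and non-vanishing functions $f_\alpha(\x^\alpha)$,
\begin{gather}
(z_1-z_2)^{l_1+l_2-2}\prod_\nu w_\nu^{n_\nu}=\big[f_1f_2(\xi-\eta)\big]^4,\label{IIIa}\\
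\dv_1\big(f_1^2\nabla_1\xi\big)=\dv_2\big(f_2^2\nabla_2\eta\big)=0,\label{IIIb}\\
l_1+l_2-2+\sum_\nu n_\nu\Big(1-\frac1{d_\nu}\Big)=\frac4d.\label{IIIc}
\end{gather}

\item[(IV)] $m\geq3$, the metric \eqref{warp} has dimension six, and $g=U\hat g$. Here $\hat g$ is a Painlev\'e metric in the same groups satisfying (R), and $U$ is a St\"ackel multiplier of $\hat g$ solving separated linear equations
\begin{equation}\label{IV}
\hat\psi^{-2}\dv_\alpha\big(\hat\psi^2\nabla_\alpha U\big)=\mu_\alpha(\x^\alpha)\,U\qquad\text{for every group }\x^\alpha.
\end{equation}
\end{itemize}

\begin{Theorem}\label{thm:class}
A Painlev\'e metric satisfies {\rm(C)} if and only if, near every point of a dense open set, it is built from its groups of variables by finitely many direct products and warped products of types {\rm(I)--(IV)}. It satisfies {\rm(R)} if and only if direct products and types {\rm(I)}, {\rm(II)} suffice.
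\end{Theorem}

When all groups are single variables, types (I) and (II) are the forms found by Rajaratnam and McLenaghan \cite{RM}, following \cite{Eis}, under the hypothesis that the whole curvature tensor is diagonal.

Section~\ref{sec:ex} contains examples, and Proposition~\ref{prop} is proved in Section~\ref{sec:pre}. Sections~\ref{sec:walls} and~\ref{sec:sing} provide the local and global tools, and the theorems are proved in Section~\ref{sec:proofs}.

\section{Examples of metrics violating the Robertson conditions}\label{sec:ex}

We first record two constructions. The $h_\alpha$ are characterized by
\begin{equation}\label{rel}
\sum_\alpha h_\alpha s_\alpha=e:=(1,0,\dots,0).
\end{equation}
In particular, constants are St\"ackel multipliers. Consider \eqref{warp}, with $1/w_\nu=\sum_\alpha h_\alpha v_{\nu\alpha}$. Start from the block-diagonal matrix formed by the St\"ackel matrices $S_B$ and $S_\nu$, and put $-v_{\nu\alpha}$ in row $\alpha$ of the base, in the first column of the block $S_\nu$. By \eqref{rel} this is a St\"ackel matrix for $g$. Hence $g$ is a Painlev\'e metric, with
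\begin{equation}\label{psiwarp}
\psi=\psi_B\prod_\nu w_\nu^{n_\nu/4}\prod_\nu\psi_\nu.
\end{equation}
The second construction is the St\"ackel transform \cite{BKM}. If $U=\sum h_\alpha v_\alpha$ is a positive St\"ackel multiplier, replacing the first column of $S$ by $(v_\alpha)$ multiplies $D$ by $U$ and preserves the $D_\alpha$. Thus $Ug$ is a Painlev\'e metric, $1/U$ is one of its multipliers, and
\begin{equation}\label{psiconf}
\psi_{Ug}=U^{(n-2)/4}\psi_g.
\end{equation}
The following examples are checked with these formulas and Proposition~\ref{prop}.

\begin{Example}\label{ex:flat}
Let $J$ satisfy \eqref{six}, say with $1,2\in J$. Take all $G_\alpha$ Euclidean, let $x$ and $y$ be Cartesian coordinates belonging to $\x^1$ and $\x^2$, and on $x+y>0$ put
\[
g=(x+y)\sum_{\alpha\in J}G_\alpha+\sum_{\alpha\notin J}G_\alpha.
\]
This has the form \eqref{warp} with $g_B=(x+y)(G_1+G_2)$, and $\psi=x+y$. All $V_\alpha$ vanish, so (C) holds, but (R) fails.
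\end{Example}

\begin{Example}\label{ex:hyp}
On a product of two hyperbolic three-spaces, let $g=(z_1+z_2)(G_1+G_2)$, where the $z_\alpha(\x^\alpha)$ are non-constant harmonic functions with values in $[1,2]$. This metric is complete and $\psi=z_1+z_2$. Again (C) holds and (R) fails.
\end{Example}

\begin{Example}
For any four-dimensional metric $g_1$, the metric
\[
g=(x^2-y^2)(dx^2+dy^2)+(x+y)g_1,\qquad x>|y|,
\]
has $\psi=x+y$. It is of type (III) with $d=d_1=2$.
\end{Example}

\begin{Example}\label{ex:mon}
On $z_1>\dots>z_6>0$, the St\"ackel metric
\[
g=(z_1+\dots+z_6)\sum_{\alpha=1}^6\prod_{\beta\neq\alpha}|z_\alpha-z_\beta|\,dz_\alpha^2
\]
has rows $s_\alpha=\pm(z_\alpha^6,z_\alpha^4,z_\alpha^3,z_\alpha^2,z_\alpha,1)$ and $\psi=z_1+\dots+z_6$. It is of type (IV) and violates (R). It is therefore an exception to the equivalence stated in \cite{BDSS} for monomial matrices. The argument given there cancels the derivative of the coefficient of the squared momentum in each separation relation, and these coefficients are constant here.
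\end{Example}

\begin{Example}\label{ex:Q}
The St\"ackel metric $g=(x^2+y^2)(dx^2+dy^2+y^{-1}dt^2)$, $y>0$, has
\[
\psi=\Big(\frac{x^2+y^2}{y}\Big)^{1/4},\qquad V=\frac{1}{x^2+y^2}\cdot\frac{5}{16y^2}.
\]
It satisfies (Q), but neither (R) nor (C).
\end{Example}

\section{The generalized pre-Robertson conditions}\label{sec:pre}

Let $E_\alpha$ be the distribution tangent to the variables $\x^\alpha$, and $\pi_\alpha$ the orthogonal projection onto it. Let $\rho_\alpha(K)$ be the eigenvalue of $K\in\K$ on $E_\alpha$. At each point the $\rho_\alpha$ form a basis of $\K^*$. We shall use the generalized Killing--Eisenhart and Levi-Civita equations \cite[Sections~3 and~4]{DKN},
\begin{gather}
\partial_\alpha\rho_\beta=(\rho_\alpha-\rho_\beta)\,\partial_\alpha\log h_\beta,\label{KE}\\
\partial_\alpha\partial_\beta U=(\partial_\alpha\log h_\beta)\,\partial_\beta U+(\partial_\beta\log h_\alpha)\,\partial_\alpha U,\qquad\alpha\neq\beta.\label{LC}
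\end{gather}
The latter holds for $U=h_\gamma$, and consequently for every St\"ackel multiplier $U$.

The Riemannian density is $\psi^2|D|\prod d\mathrm{vol}_{G_\alpha}$, and $Dh_\alpha$ and $\rho_\alpha$ do not depend on $\x^\alpha$. Therefore
\begin{equation}\label{L}
\mathcal L_\alpha u:=\dv_g(\pi_\alpha\nabla u)=h_\alpha\psi^{-2}\dv_\alpha(\psi^2\nabla_\alpha u)=h_\alpha\psi^{-1}(\Delta_\alpha-V_\alpha)(\psi u),
\end{equation}
and $\Delta_K=\sum\rho_\alpha(K)\mathcal L_\alpha$.

\begin{Lemma}\label{lem:comm}
Let $v_\alpha$ be functions of all the variables, and put $A_\alpha=\Delta_\alpha-v_\alpha$ and $Q_a=\sum_\alpha(S^{-1})_{a\alpha}A_\alpha$. Then $Q_1$ commutes with all the $Q_a$ if and only if each $v_\alpha$ depends only on $\x^\alpha$. In that case the $Q_a$ commute pairwise.
\end{Lemma}

\begin{proof}
We have $A_\alpha=\sum_as_{\alpha a}Q_a$, and $A_\alpha$ commutes with $s_{\beta b}$ for $\beta\neq\alpha$. Hence
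\[
[A_\alpha,A_\beta]=\sum_{a,b}s_{\alpha a}s_{\beta b}[Q_a,Q_b],
\]
and this also holds for $\alpha=\beta$, by antisymmetry. If $v_\alpha=v_\alpha(\x^\alpha)$ for all $\alpha$, the left side vanishes, so all $[Q_a,Q_b]$ vanish. Conversely, if $[Q_1,Q_b]=0$ for all $b$, then $\sum_\alpha h_\alpha[A_\alpha,A_\beta]=0$ by \eqref{rel}. For $\alpha\neq\beta$, the component along $E_\alpha$ of this first-order operator is $-2h_\alpha\nabla_\alpha v_\beta$, which must vanish.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Part 1) is the lemma with $v_\alpha=V_\alpha$, by \eqref{L}.

For part 2), put $T_K=\sum\rho_\alpha(K)h_\alpha\Delta_\alpha$. In the St\"ackel case these are the operators of \cite{KrM}. They commute by the lemma, they are formally symmetric for $\psi^{-2}d\mathrm{vol}_g$, and $\psi\Delta_g\psi^{-1}=T_g-V$. If an operator with symbol $K$ commutes with $\Delta_g$, so does its real symmetric part. This part differs from $\Delta_K$ by a function, so its conjugate by $\psi$ has the form $T_K-W$. If (Q) holds, take such a function $W_a$ for each $K_{(a)}$, with $W_1=V$. The lemma applied to $v_\alpha=\sum_as_{\alpha a}W_a$ shows that $V$ is a St\"ackel multiplier. The converse follows directly from the lemma.

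Finally, $[T_g-V,T_K-W]=[T_K,V]-[T_g,W]$ is a real skew-symmetric operator of first order. It vanishes exactly when its symbol does, that is, when $dW=K\,dV$. By \eqref{KE}, the diagonal blocks of $d(K\,dV)$ vanish, and its $(\alpha,\beta)$ block is $\rho_\beta(K)-\rho_\alpha(K)$ times the difference of the two sides of \eqref{LC} for $U=V$. So if $K\,dV$ is closed for one $K$ with $r$ distinct eigenvalues on a dense set, it is closed for all $K\in\K$.
\end{proof}

\section{The zeros of the St\"ackel determinant}\label{sec:walls}

The obstruction to (C) will be found on the complex zeros of $D$. Since our data are only smooth, we first explain how to give these a meaning.

For each $\alpha$, take a finite family $\mathcal F_\alpha$ of real functions of $\x^\alpha$ containing the entries of $s_\alpha$ and the coefficients of $\Delta_\alpha$. These functions and their derivatives of order at most two define a map into some $\mathbb C^N$. By noetherianity, every box in the variables $\x^\alpha$ contains a box $\Omega_\alpha$ for which the Zariski closure $X_\alpha$ of the image is minimal. Every non-empty open subset of $\Omega_\alpha$ then has Zariski dense image in $X_\alpha$. It follows that $X_\alpha$ is irreducible: if a product of two polynomials vanishes on $\Omega_\alpha$, one of them vanishes on an open subset.

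Put $\Omega=\prod\Omega_\alpha$, $X=\prod X_\alpha$ and $X_{\hat\alpha}=\prod_{\gamma\neq\alpha}X_\gamma$. Rational functions on $X$ are identified with functions on dense open subsets of $\Omega$, and an identity between them which holds on an open subset of $\Omega$ holds on $X$. A rational function which is independent of $\x^\alpha$ comes from $X_{\hat\alpha}$, as one sees by freezing $\x^\alpha$.

Each $\partial_\alpha$ is a derivation from the field generated by $\mathcal F_\alpha$ and its first derivatives into $\mathbb C(X_\alpha)$. As the characteristic is zero, it extends to a rational vector field on $X_\alpha$. These vector fields compute the true first and second derivatives of any rational expression in the $\mathcal F_\alpha$. We freely replace $X_\alpha$ by a Zariski open subset and shrink $\Omega_\alpha$ accordingly. We may thus assume that $X_\alpha$ is smooth and that these vector fields are regular.

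The \emph{support} $I(Z)$ of a prime divisor $Z\subset X$ is the set of $\alpha$ such that $Z$ dominates $X_{\hat\alpha}$. If $\alpha\notin I(Z)$, then $Z$ is pulled back from $X_{\hat\alpha}$. If $\alpha\in I(Z)$, then every non-zero rational function independent of $\x^\alpha$ is a unit at $Z$, meaning that it has order zero along $Z$. We call $Z$ \emph{mixed} if $|I(Z)|\geq2$. A mixed divisor dominates every $X_\gamma$, so it survives the shrinking just described.

Rosenlicht's lemma \cite{Ros} states that an invertible regular function on a product of irreducible varieties is a product of invertible regular functions on the factors. Consequently, \emph{a non-zero rational function on $X$ with no mixed zeros or poles splits}.

We call \emph{wall} a mixed prime divisor on which $D$ vanishes. For a wall $Z$ we put
\[
J(Z)=\{\gamma: D_\gamma|_Z\not\equiv0\}.
\]
Since $D_\alpha$ is independent of $\x^\alpha$, we have $I(Z)\subset J(Z)$.

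\begin{Lemma}\label{lem:wall}
Assume {\rm(C)}. Every mixed zero of $D$ or of a $D_\gamma$ is simple and is a wall. Along a wall $Z$, the function $\psi^4$ has order $\sum_{\gamma\in J(Z)}l_\gamma-2$, and
\[
\sum_{\gamma\in J(Z)}l_\gamma\in\{2,6\}.
\]
\end{Lemma}

\begin{proof}
Let $Z$ be a mixed zero of one of these determinants, and choose $\alpha\neq\beta$ in $I(Z)$. Then $D_\alpha$ and $D_\beta$ are units at $Z$. Let $F$ be $D$, or $D_\gamma$ with $\gamma\neq\alpha,\beta$. As a function of $(s_\alpha,s_\beta)$, it is an alternating form of rank two:
\[
F=\lambda_1(s_\alpha)\lambda_2(s_\beta)-\lambda_2(s_\alpha)\lambda_1(s_\beta).
\]
The coefficients of the linear forms $\lambda_i$ are real rational expressions in the other rows. After adding a multiple of $\lambda_1$ to $\lambda_2$, we may assume that $\lambda_2(s_\alpha)$ and $\lambda_2(s_\beta)$ are non-zero, hence units at $Z$. Thus $F$ is a unit times $\zeta=a-b$, where $a$ and $b$ are real on $\Omega$, $a$ is independent of $\x^\beta$, and $b$ is independent of $\x^\alpha$.

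Suppose that $F$ vanishes on $Z$. Then $a$ depends on $\x^\alpha$, since otherwise $\zeta$ would be a unit. As $G_\alpha$ is positive definite, $|\nabla_\alpha\zeta|^2=|\nabla_\alpha a|^2$ is not identically zero. It is independent of $\x^\beta$, so it is a unit at $Z$. In particular the zero is simple. By symmetry,
\begin{equation}\label{unit}
|\nabla_\alpha\zeta|^2\text{ and }|\nabla_\beta\zeta|^2\text{ are units at }Z.
\end{equation}

Let $4\kappa$ be the order of $\psi^4$ along $Z$. Writing $\psi^4$ as $\zeta^{4\kappa}$ times a unit, we get
\[
V_\alpha=\frac{\Delta_\alpha(\psi^4)}{4\psi^4}-\frac{3|\nabla_\alpha(\psi^4)|^2}{16\psi^8}
=\kappa(\kappa-1)\frac{|\nabla_\alpha\zeta|^2}{\zeta^2}+O(\zeta^{-1}).
\]
By Proposition~\ref{prop}, $V_\alpha$ is independent of $\x^\beta$, so it has no pole along $Z$. Hence $\kappa\in\{0,1\}$. If $D$ did not vanish on $Z$, then \eqref{psi} would give $\kappa<0$. So $Z$ is a wall, and
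\[
4\kappa=n-2-\sum_{\gamma\notin J(Z)}l_\gamma=\sum_{\gamma\in J(Z)}l_\gamma-2.\qedhere
\]
\end{proof}

We call a wall \emph{light} or \emph{heavy} according as the sum in the lemma is $2$ or $6$. Under (C), the situation is thus the following.
\begin{itemize}
\item The function $h_\gamma$ has no mixed zeros. Its mixed poles are simple, and are the walls with $\gamma\in J(Z)$.
\item The function $\psi^4$ has no mixed poles. Its mixed zeros have order four, and are the heavy walls.
\item A light wall has $I(Z)=J(Z)=\{\alpha,\beta\}$, with $l_\alpha=l_\beta=1$.
\end{itemize}

\section{The singular set of a Painlev\'e manifold}\label{sec:sing}

Let $(M,g,\K)$ be a Painlev\'e manifold. By density, the endomorphisms $K\in\K$ commute everywhere. The number $k(q)$ of their joint eigenspaces at $q$ is lower semicontinuous, so it is at most $r$, and
\[
\Sigma=\{q\in M: k(q)<r\}
\]
is closed. On $M\setminus\Sigma$, the joint eigenspaces $E_\alpha$ and the eigenvalues $\rho_\alpha\in\K^*$ are smooth, once they have been numbered locally. The last step of the next proof is modelled on the study of zero sets of first-order elliptic systems \cite{Bar}.

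\begin{Lemma}\label{lem:sing}
The set $\Sigma$ is contained in a countable union of submanifolds of codimension two.
\end{Lemma}

\begin{proof}
Fix $q\in\Sigma$ and put $k=k(q)$. Since $M$ is second countable, it suffices to treat the points $q'$ near $q$ with $k(q')=k$.

Choose an element of $\K$ with $k$ distinct eigenvalues at $q$. Its spectral projections give, near $q$, a smooth orthogonal decomposition $TM=F_1\oplus\dots\oplus F_k$ invariant under $\K$. In a Painlev\'e chart each $F_i$ is a sum of distributions $E_\alpha$. By density every $F_i^\perp$ is integrable, so there are coordinates $(y_1,\dots,y_k)$ with $F_i$ tangent to the group $y_i$. At a point $q'$ with $k(q')=k$, every element of $\K$ is scalar on every $F_i$.

Since $k<r$, some non-zero $K\in\K$ vanishes at $q$. Write $H=g^{-1}=\sum H_i$ and $K=\sum K_i$, where $H_i$ and $K_i$ are quadratic in the momenta conjugate to $y_i$. Sorting the terms of $\{H,K\}=0$, we find that $K_i$ is a Killing tensor on each leaf of $F_i$, and that
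\begin{equation}\label{goursat}
\partial_vK_i=\partial_{Kv}H_i\qquad\text{for }v\in F_j,\ j\neq i.
\end{equation}
Write $K_i=\Theta_i+\lambda_iH_i$ with $\Theta_i$ trace-free on $F_i$. On the leaves of $F_i$ we have
\begin{equation}\label{ck}
\{H_i,\Theta_i\}=-H_i\{H_i,\lambda_i\}.
\end{equation}

Suppose that every $\Theta_i$ vanishes to infinite order at $q$ along the leaf of $F_i$. By \eqref{ck} and $\lambda_i(q)=0$, so does $K_i$. Equation \eqref{goursat} expresses every other derivative of $K_i$ linearly in terms of derivatives of $K$ of lower order. By induction, all derivatives of $K$ vanish at $q$. A Killing two-tensor on a connected manifold is determined by its two-jet at a point \cite{Tho}, so $K=0$, a contradiction.

Hence some $\Theta=\Theta_i$ has finite order of vanishing along the leaf at $q$, and therefore along the leaves at all nearby points. In particular $F_i$ has rank at least two. The points $q'$ under consideration are zeros of $\Theta$. Let $N\geq1$ be the leafwise order at such a zero, and $\Theta^{(N)}(y_i,p)$ the leading Taylor term along the leaf. By \eqref{ck}, $p\cdot\partial_{y_i}\Theta^{(N)}$ is divisible by $|p|^2$.

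If $\Theta^{(N)}=\ell(y_i)^N\Theta_0(p)$ for a linear form $\ell$, then the irreducible real polynomial $|p|^2$ divides $\ell(p)\Theta_0(p)$. This is impossible, because $\Theta_0$ is a non-zero trace-free quadratic form. So the leafwise derivatives of order $N-1$ of the components of $\Theta$ include two functions with independent differentials at $q'$. Both vanish at all nearby zeros of leafwise order $N$. For each $N$, these zeros thus lie locally in a submanifold of codimension two.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:six}}

Assume (C), and assume that no set $J$ satisfies \eqref{six}. Every open set contains a box $\Omega$ as in Section~\ref{sec:walls}. There are no heavy walls, so $\psi^4$ has no mixed zeros or poles, and it splits on $\Omega$. Thus $\partial_\alpha\partial_\beta\log\psi=0$ for $\alpha\neq\beta$ on a dense set, hence everywhere. This is (R). If a set $J$ satisfying \eqref{six} exists, Example~\ref{ex:flat} satisfies (C) but not (R).\qed

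\subsection{Proof of Theorem \ref{thm:closed}}

The implications $1)\Rightarrow2)\Rightarrow3)\Rightarrow4)$ follow from Proposition~\ref{prop} and density. Assume $4)$.

\medskip\noindent\emph{Step 1: removal of the lower-order terms.}
Let $\omega_K$ be the two-form corresponding to the skew-symmetric endomorphism $[K,\mathrm{Ric}]$. Carter's identity \cite{Car} (see also \cite[Section~3]{DV1}) states that for a Killing tensor $K$, the operator $[\Delta_g,\Delta_K]$ is the vector field dual to $c\,\delta\omega_K$. Here $\delta$ is the codifferential and $c\neq0$ is a universal constant.

In each chart given by $4)$, some operator $\Delta_K+W$ commutes with $\Delta_g$, so that $c\,\delta\omega_K=-2\,dW$. By density $d\delta\omega_K=0$ on $M$. Hence
\[
\int_M|\delta\omega_K|^2=\int_M\langle\omega_K,d\delta\omega_K\rangle=0,
\]
and (C) holds in every Painlev\'e chart.

\medskip\noindent\emph{Step 2: a bounded vector field with non-negative divergence.}
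Fix a Euclidean norm on $\K^*$. On $M\setminus\Sigma$, let $l_\alpha$ be the rank of $E_\alpha$ and let $d_\beta$ be the restriction of the differential to $E_\beta$. For $\alpha\neq\beta$ put
\[
\sigma_{\alpha\beta}=|\rho_\alpha-\rho_\beta|>0,\qquad
u_{\alpha\beta}=\frac14\,d_\beta\log\Big(\sigma_{\alpha\beta}^{\,l_\beta-2}\prod_{\gamma\neq\beta}\sigma_{\gamma\beta}^{\,l_\gamma}\Big),\qquad
f_{\alpha\beta}=\sqrt{1+\sigma_{\alpha\beta}|u_{\alpha\beta}|_g^2}.
\]
The vector field
\[
\Xi=\sum_{\alpha\neq\beta}\pi_\alpha\nabla f_{\alpha\beta}
\]
does not depend on the numbering of the eigenspaces, so it is well defined and smooth on $M\setminus\Sigma$.

We compute in a Painlev\'e chart. By \eqref{KE}, $(\rho_\beta-\rho_\alpha)h_\beta$ is independent of $\x^\alpha$, and hence so is $\sigma_{\alpha\beta}h_\beta$. This has two consequences. First, $\sigma_{\alpha\beta}|u|_g^2$ is a positive definite quadratic form in the components of $u\in E_\beta^*$, with coefficients independent of $\x^\alpha$. Second, $d_\beta\log\sigma_{\gamma\beta}=-d_\beta\log h_\gamma$ for $\gamma\neq\beta$. Comparing with \eqref{psi}, we obtain
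\[
u_{\alpha\beta}=d_\beta\log\psi-\frac{l_\beta-2}{4}\,d_\beta\log|D_\alpha|.
\]
The last term is independent of $\x^\alpha$. By \eqref{ric}, the components $u_{j_\beta}$ of $u_{\alpha\beta}$ therefore satisfy
\[
\partial_{i_\alpha}u_{j_\beta}=-\tfrac13R_{i_\alpha j_\beta}.
\]
Moreover (C) gives $(\Delta_\alpha-V_\alpha)\partial_\beta\psi=0$, so $\mathcal L_\alpha u_{j_\beta}=0$ by \eqref{L}.

On a Euclidean space, the function $\sqrt{1+|u|^2}$ has gradient of norm at most one and Hessian at least $(1+|u|^2)^{-3/2}$. Let $\mathrm{Ric}_{\alpha\beta}$ be the restriction of the Ricci tensor to $E_\alpha\times E_\beta$. The chain rule gives
\begin{equation}\label{key}
|\Xi|\leq\frac13\sum_{\alpha\neq\beta}\sigma_{\alpha\beta}^{1/2}|\mathrm{Ric}_{\alpha\beta}|,\qquad
\dv_g\Xi=\sum_{\alpha\neq\beta}\mathcal L_\alpha f_{\alpha\beta}\geq\frac19\sum_{\alpha\neq\beta}\frac{\sigma_{\alpha\beta}|\mathrm{Ric}_{\alpha\beta}|^2}{f_{\alpha\beta}^3}.
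\end{equation}
By density these inequalities hold on $M\setminus\Sigma$. Since $M$ is compact and the tensors $K$ and $\mathrm{Ric}$ are smooth on $M$, the field $\Xi$ is bounded.

\medskip\noindent\emph{Step 3: integration.}
By Lemma~\ref{lem:sing}, the compact set $\Sigma$ has zero $(n-1)$-dimensional Hausdorff measure. Given $\varepsilon>0$, cover it by finitely many balls centred on $\Sigma$ whose radii satisfy $\sum t_i^{n-1}<\varepsilon$. For each ball take a Lipschitz function with values in $[0,1]$ and gradient at most $1/t_i$, equal to $0$ on the ball and to $1$ outside its double. The minimum $\chi_\varepsilon$ of these functions has compact support in $M\setminus\Sigma$, tends to $1$ there as $\varepsilon\to0$, and satisfies $\int|\nabla\chi_\varepsilon|=O(\varepsilon)$. If $\Sigma$ is empty, take $\chi_\varepsilon=1$. Then
\[
\int_M\chi_\varepsilon\dv_g\Xi=-\int_M\langle\nabla\chi_\varepsilon,\Xi\rangle=O(\varepsilon).
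\]
By Fatou's lemma and \eqref{key}, $\mathrm{Ric}_{\alpha\beta}=0$ on $M\setminus\Sigma$ for all $\alpha\neq\beta$. By density, $1)$ follows.\qed

\subsection{Proof of Theorem \ref{thm:class}}

We first prove sufficiency. By \eqref{psiwarp} and Proposition~\ref{prop}, the metric \eqref{warp} satisfies (C) if and only if its fibres do and the function $\Psi=\psi_B\prod w_\nu^{n_\nu/4}$ is such that $\Delta_\alpha\Psi/\Psi$ depends only on $\x^\alpha$, for $1\leq\alpha\leq m$. Likewise, it satisfies (R) if and only if its fibres do and $\Psi$ splits. Direct products are the case of constant $w_\nu$.

For types (I) and (II), $\Psi$ splits; in type (II) this is because $S_B$ is a Vandermonde matrix, up to a rescaling of its rows. For type (III), $\Psi=\pm f_1f_2(\xi-\eta)$, and
\[
\frac{\Delta_1\Psi}{\Psi}=\frac{\Delta_1f_1}{f_1}+\frac{\dv_1(f_1^2\nabla_1\xi)}{f_1^2(\xi-\eta)}.
\]
There is a similar formula for $\Delta_2$, so the condition on $\Psi$ is exactly \eqref{IIIb}. For type (IV), $\psi=U\hat\psi$ by \eqref{psiconf}, and (C) is exactly \eqref{IV}.

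For necessity we assume (C) and argue by induction on $r$. It suffices to obtain the asserted form on some box inside any given open set, so we work in the setting of Section~\ref{sec:walls}.

\medskip\noindent\emph{Step 1: reduction to a warped product.}
As in \cite{RM}, we sort the variables according to how the metric depends on them. For $\alpha\neq\gamma$, write $\alpha\to\gamma$ if $h_\gamma$ depends on $\x^\alpha$. Since $\mathbb C(X)$ is a field, \eqref{LC} with $U=h_\gamma$ shows that $\alpha\to\beta\to\gamma$ implies $\alpha\to\gamma$ for distinct indices. So there is a non-empty set $B=\{1,\dots,m\}$, after renumbering, such that arrows go both ways between any two of its elements and no arrow enters $B$ from outside.

If $\alpha\neq\beta$ belong to the support of a wall, then $h_\beta$ has a pole on it, so $\alpha\to\beta$. Each such support therefore lies in $B$ or in its complement. By Rosenlicht's lemma, for $\gamma\notin B$ we have $h_\gamma=a_\gamma b_\gamma$, where $a_\gamma$ depends only on the groups in $B$ and $b_\gamma$ only on the others. For $\alpha\in B$ and $\beta,\gamma\notin B$, equation \eqref{LC} becomes
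\[
\partial_\alpha\log(a_\gamma/a_\beta)\;\partial_\beta h_\gamma=0.
\]
Thus $a_\gamma/a_\beta$ is constant whenever $\beta\to\gamma$. Collecting the indices outside $B$ for which the $a_\gamma$ are proportional, we obtain a decomposition \eqref{warp}.

Its ingredients are of the required kind. Indeed, freeze the variables outside $B$, and read \eqref{rel} modulo the span of the frozen rows. This gives a St\"ackel matrix for $g_B$. Next apply to \eqref{rel} a constant linear form equal to $1$ on one frozen row and to $0$ on the others. This shows that each $1/w_\nu$ is a St\"ackel multiplier of $g_B$. The same quotient argument shows that the $g_\nu$ are Painlev\'e metrics.

The fibres satisfy (C), so the induction hypothesis applies to them. If some $w_\nu$ is constant, then $g$ is a direct product and we conclude by induction. If $m=1$, we have type (I). We therefore assume that $m\geq2$ and that no $w_\nu$ is constant.

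From now on we regard each fibre as a single group, with index $\nu$ and dimension $n_\nu$. We use the St\"ackel matrix of Section~\ref{sec:ex}, in which the rows of the fibres are constant and $D=\det S_B$. This replaces $\psi$ by $\Psi$ and preserves (C). We apply Section~\ref{sec:walls} to this matrix. Supports of walls lie in $B$, and
\begin{equation}\label{arrows}
\alpha\to\gamma\qquad\text{for all }\alpha\in B\text{ and all }\gamma\neq\alpha.
\end{equation}
Any two indices $\alpha,\beta\in B$ belong to the support of a common wall. Otherwise $h_\alpha$ would split on a generic slice $X_\alpha\times X_\beta$, whereas \eqref{LC} gives
\[
\partial_\alpha\partial_\beta\log h_\alpha=(\partial_\alpha\log h_\beta)(\partial_\beta\log h_\alpha),
\]
which is non-zero for suitable variables of the two groups.

\medskip\noindent\emph{Step 2: the two kinds of walls.}
We claim that every wall $Z$, with $I=I(Z)$ and $J=J(Z)$, satisfies $I=J\cap B$, and that $J$ contains all the indices if $|I|\geq3$. The argument is a variant of the proof of the classical trisecant lemma.

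Let $\T_\gamma$ be the space spanned by $s_\gamma$ and the image of its differential on $X_\gamma$. Differentiating \eqref{rel} along $X_\gamma$ gives $\sum_\epsilon(d_\gamma h_\epsilon)s_\epsilon=-h_\gamma\,ds_\gamma$. So at a generic point of $X$,
\begin{equation}\label{star}
\gamma\to\delta\quad\Longrightarrow\quad\T_\gamma\not\subset\spn(s_\epsilon:\epsilon\neq\delta).
\end{equation}
The conclusion does not involve $\x^\delta$. It therefore also holds at a generic point of $Z$ if $\delta\in I$.

At such a point, \eqref{rel} gives
\begin{equation}\label{circuit}
\sum_{\gamma\in J}D_\gamma s_\gamma=0.
\end{equation}
This is the only linear relation among the rows, since some cofactor is non-zero. Put $L=\spn(s_\gamma:\gamma\in J)$; any $|J|-1$ of these rows form a basis of $L$. Differentiating \eqref{circuit} shows that the linear map
\[
\tau\longmapsto\sum_{\gamma\in J}D_\gamma\,ds_\gamma(\tau)\mod L
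\]
vanishes on the hyperplane $TZ\subset TX$. This hyperplane contains $TX_\gamma$ for $\gamma\notin I$, and is transverse to $TX_\alpha$ for $\alpha\in I$. Hence $\T_\gamma\subset L$ for $\gamma\in J\setminus I$. By \eqref{arrows} and \eqref{star} such a $\gamma$ is not in $B$, which proves that $I=J\cap B$. We also see that $\sum_{\gamma\in J}\T_\gamma$ has dimension at most $|J|$, and equals $L+\T_\alpha$ for each $\alpha\in I$.

Suppose that $1,2,3\in I$. Put $L'=\spn(s_\gamma:\gamma\in J\setminus\{3\})$ and $\Pi=\sum_{\gamma\in J\setminus\{3\}}\T_\gamma$. At a generic point of $Z$ we have
\[
\Pi=L'+\T_1=L'+\T_2,\qquad\dim\Pi\leq|J|.
\]
These statements do not involve $\x^3$, so they hold generically on $X$. The first expression shows that $\Pi$ is stable under differentiation along $X_\gamma$ for $\gamma\neq1$, and the second shows the same for $\gamma=1$. Hence $\Pi$ is a constant subspace. It contains $s_3$ on $Z$, and thus everywhere, because $Z$ dominates $X_3$. By dimension, $\Pi=\spn(s_\gamma:\gamma\in J)$ at a generic point of $X$. Since $\T_1\subset\Pi$, \eqref{arrows} and \eqref{star} leave no index outside $J$. The claim is proved.

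We call a wall \emph{binary} if $|I|=2$ and \emph{full} otherwise. A full wall has support $B$, is heavy, and can exist only if $m\geq3$ and $n=6$.

Let $\bar s_\alpha$ be the rows of $S_B$, and let $Y_\alpha\subset\mathbb P^{m-1}$ be the closure of the image of $[\bar s_\alpha]$. On a binary wall with support $\{\alpha,\beta\}$, relation \eqref{circuit} gives $[\bar s_\alpha]=[\bar s_\beta]$. The wall has codimension one and dominates both factors, so $Y_\alpha=Y_\beta$ is a curve. Conversely, suppose that $Y_\alpha=Y_\beta$ is a curve. After shrinking, both maps are submersions into its smooth part. Then every component of $\{[\bar s_\alpha]=[\bar s_\beta]\}$ is a wall with support $\{\alpha,\beta\}$.

\medskip\noindent\emph{Step 3: heavy walls.}
Suppose that $Y_\alpha$ is a curve, and let $\x'$ denote the groups other than $\x^\alpha$. We claim that on a smaller box
\begin{equation}\label{rank2}
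\psi=f(\x^\alpha)\,\tilde f(\x')\,\big(\xi(\x^\alpha)-\eta(\x')\big),
\end{equation}
and that all heavy walls whose support contains $\alpha$ have the same support.

Let $z$ be a non-constant ratio of two entries of $\bar s_\alpha$, and $\Phi\subset X_\alpha$ a component of a generic level set of $z$. The point $[\bar s_\alpha]$ is constant on $\Phi$. So the restriction of $D$ to $\Phi\times X_{\hat\alpha}$ is a product of functions on the two factors. The mixed zeros and poles of $\psi^4$ are zeros of $D$, so by Rosenlicht's lemma the restriction of $\psi^4$ is also such a product. Consequently $\tau(\log\psi)$ is independent of $\x'$ for each of the vector fields $\tau=(\partial_{i_\alpha}z)\partial_{j_\alpha}-(\partial_{j_\alpha}z)\partial_{i_\alpha}$.

Complete $z$ to real coordinates $(z,y)$ on an open subset of $\Omega_\alpha$. We have shown that $\psi=f_0(\x^\alpha)\varphi(z,\x')$. For fixed $y$, the equation $\Delta_\alpha\psi=V_\alpha\psi$ is a linear ordinary differential equation for $\varphi$ in $z$. Its coefficients are independent of $\x'$, and the coefficient of $\varphi_{zz}$ is $f_0|\nabla_\alpha z|^2\neq0$. Hence $\varphi=\varphi_1(z)q_1(\x')+\varphi_2(z)q_2(\x')$, which gives \eqref{rank2}.

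For $\beta\neq\alpha$, it follows that
\[
\partial_{i_\alpha}\partial_{j_\beta}\log\psi=\frac{\partial_{i_\alpha}\xi\;\partial_{j_\beta}\eta}{(\xi-\eta)^2}.
\]
The ratio of any two non-zero functions in this list is a rational function of $\x^\alpha$ times a rational function of $\x'$. They therefore all have the same order along a heavy wall $Z$ with $\alpha\in I(Z)$. If $\beta\in I(Z)$, one of the functions with index $\beta$ has a double pole along $Z$, by \eqref{unit}. If $\beta\notin I(Z)$, they are all regular along $Z$, since $Z$ has a local equation independent of $\x^\beta$. Thus $I(Z)$ consists of $\alpha$ and of those $\beta$ for which $\partial_\alpha\partial_\beta\log\psi\not\equiv0$. This set does not depend on $Z$.

\medskip\noindent\emph{Step 4: if $m\geq3$, all binary walls are light.}
Let $Z$ be a heavy wall with support $\{1,2\}$. By Step~3 there are no full walls. Hence $\{1,3\}$ and $\{2,3\}$ are supports of walls, and by Step~3 again all walls with these supports are light. In particular $Y_1=Y_2=Y_3$ and $l_1=l_2=1$.

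Take a generic point of $Z$, and a point of $X_3$ with $[\bar s_3]=[\bar s_1]=[\bar s_2]$. Relation \eqref{circuit} on the light walls shows that the complete rows $s_1$ and $s_2$ are both proportional to $s_3$. So they are proportional to each other on $Z$. The uniqueness of \eqref{circuit} gives $J(Z)=\{1,2\}$. Thus $Z$ is light, a contradiction.

\medskip\noindent\emph{Step 5: types {\rm(II)} and {\rm(IV)}.}
Assume that all binary walls are light. We construct a St\"ackel multiplier $\Lambda$ which has a simple pole on each full wall, and no other mixed zero or pole.

Let $\Gamma$ consist of the index $1$ and of the indices which share a binary wall with it. By Step~2, any two indices of $\Gamma$ support a binary wall, and no binary wall joins $\Gamma$ to its complement. If $|\Gamma|=1$, take $\Lambda=h_1$. Otherwise the $Y_\alpha$, $\alpha\in\Gamma$, are one curve $Y$.

This curve has a real birational coordinate $z$. For $m=2$ we have $Y=\mathbb P^1$. For $m\geq3$, take $\alpha\neq\beta$ in $\Gamma$ and a third index $\gamma\in B$, and freeze the variables outside $\x^\alpha,\x^\beta$ at generic real values. As in Lemma~\ref{lem:wall}, $D_\gamma$ becomes a split function times $a(\x^\alpha)-b(\x^\beta)$, with $a,b$ real. Its mixed zeros on $X_\alpha\times X_\beta$ are exactly the binary walls with support $\{\alpha,\beta\}$. Thus, over generic values, $a=b$ if and only if $[\bar s_\alpha]=[\bar s_\beta]$. Hence $a$ descends to a generically injective real rational function $z$ on $Y$.

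For $\alpha\in\Gamma$, put $z_\alpha=z([\bar s_\alpha])$ and
\[
\Lambda_\alpha=h_\alpha\prod_{\beta\in\Gamma\setminus\{\alpha\}}(z_\alpha-z_\beta).
\]
Each $\Lambda_\alpha$ has the mixed divisor that we want, so $\Lambda_\alpha/\Lambda_\beta$ splits. On a wall with support $\{\alpha,\beta\}$ this ratio equals $-D_\alpha/D_\beta$. By \eqref{circuit}, that value depends only on $\x^\alpha$ and $\x^\beta$. So the factors of $\Lambda_\alpha/\Lambda_\beta$ belonging to the other groups are constant. It follows that $\partial_\alpha\log(\Lambda_\alpha/\Lambda_\beta)$ depends only on $\x^\alpha$, and not on the choice of $\beta\neq\alpha$. Integrating, we get $\Lambda_\alpha=f_\alpha(\x^\alpha)\Lambda$, with $\Lambda$ independent of $\alpha$. Lagrange's interpolation formula gives
\[
\Lambda=\sum_{\alpha\in\Gamma}h_\alpha\,z_\alpha^{|\Gamma|-1}/f_\alpha,
\]
so $\Lambda$ is a St\"ackel multiplier. After a change of sign and a shrinking, $\Lambda>0$.

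Suppose that there is a full wall, so that $m\geq3$ and $n=6$. Put $\hat g=\Lambda g$ and $U=1/\Lambda$. By \eqref{psiconf}, $\hat\psi^4=\Lambda^4\psi^4$ has no mixed zeros or poles, so it splits. The fibres have dimension at most three, so they satisfy (R) by Theorem~\ref{thm:six}. By \eqref{psiwarp}, $\hat g$ therefore satisfies (R) for the original groups as well. We have seen that (C) is then \eqref{IV}. This is type (IV).

Suppose that there is no full wall. Then $\Gamma=B$ and $l_\alpha=1$ for $\alpha\in B$, the functions $\Lambda$ and $1/w_\nu$ split, and $\Lambda g_B$ has the form of the base metric in (II). Let $U$ be a split multiplier of a metric of that form, and put $\theta_\alpha=\partial_{z_\alpha}\log U$. Equation \eqref{LC} reads
\[
(z_\alpha-z_\beta)\theta_\alpha\theta_\beta=\theta_\alpha-\theta_\beta.
\]
Either all $\theta_\alpha$ vanish, or all the functions $z_\alpha+1/\theta_\alpha$ equal one constant $e_0$. So $U$ is constant or proportional to $\prod(z_\alpha-e_0)^{-1}$. Apply this first to $U=1/\Lambda$. In the second case, make the substitution $z_\alpha\mapsto1/(z_\alpha-e_0)$; in both cases $g_B$ itself takes the form in (II). Applying the same fact to $U=1/w_\nu$, we obtain type (II).

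\medskip\noindent\emph{Step 6: type {\rm(III)}.}
There remains the case where $m=2$ and there is a heavy wall. After rescaling the rows and the $G_\alpha$, we have $g_B=(z_1-z_2)(G_1+G_2)$ and $1/w_\nu=(\xi_\nu-\eta_\nu)/(z_1-z_2)$. The left side of \eqref{IIIa} is $\psi^4$. So \eqref{rank2} gives \eqref{IIIa}, with $\xi$ and $\eta$ non-constant because $\psi$ does not split on any box. Property (C) then gives \eqref{IIIb}.

Adjoin $f_1,f_2,\xi,\eta$ to the families $\mathcal F_\alpha$ and apply Section~\ref{sec:walls} again. The walls are the mixed components of $\{z_1=z_2\}$. The mixed zeros of $\xi-\eta$ are the heavy walls, and those of $\xi_\nu-\eta_\nu=\pm D_\nu$ are the walls with $\nu\notin J$.

Let $(\xi',\eta')$ be one of these pairs, with both members non-constant. For generic $t$ we have $z_1=z_2$ on $\{\xi'=t\}\times\{\eta'=t\}$. So $z_1$ and $z_2$ are constant on these level sets, with a common value $\phi(t)$. The function $\phi$ is rational, and it is real since $z_1$ and $\xi'$ are real on $\Omega_1$. Let $d'$ be its degree.

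For generic $c$, the set $\{z_1=c\}\times\{z_2=c\}$ is the disjoint union of the $d'^2$ sets $\{\xi'=t_i\}\times\{\eta'=t_j\}$, where the $t_i$ are the roots of $\phi=c$. These sets all have the same number of irreducible components. Hence $\xi'-\eta'$ vanishes on a proportion $1/d'$ of the components. For a pair of degree $\infty$ the proportion is zero. Each component lies in exactly one wall $Z$, and
\[
l_1+l_2-2+\sum_{\nu\in J(Z)}n_\nu
\]
equals $4$ if $Z$ is heavy and $0$ if it is light. Averaging over the components gives \eqref{IIIc}.

If $d\geq2$, there is a light wall, so $l_1=l_2=1$. Some fibre index $\nu$ then belongs to $J(Z)$ for a heavy wall $Z$, and so $d_\nu\geq2$. Since $\xi_\nu-\eta_\nu$ vanishes on every light wall, $1-1/d\leq1/d_\nu\leq1/2$. Thus $d=2$, and we have type (III).

Finally, if (R) holds, there are no heavy walls at any stage of the induction. Only direct products and types (I) and (II) then occur.\qed

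\section{Perspectives and open problems}

\begin{itemize}
\item Theorem~\ref{thm:class} reduces the exceptional metrics to the algebraic identity \eqref{IIIa} and the linear equations \eqref{IIIb} and \eqref{IV}. By \eqref{IIIc}, at most eight of the degrees $d_\nu$ exceed one. We have not listed all the solutions of these equations.
\item We have not classified the metrics satisfying (Q) locally. Example~\ref{ex:Q} shows that they form a larger class. The double poles of the $V_\alpha$ found in Lemma~\ref{lem:wall} can cancel in the sum $\sum h_\alpha V_\alpha$.
\item Theorem~\ref{thm:closed} concerns differential operators. We do not know whether it remains true if pseudodifferential operators are allowed in statement $3)$.
\item Positivity of the metric was used in Lemmas~\ref{lem:wall} and~\ref{lem:sing} and in \eqref{key}. The Lorentzian case requires a separate study.
\end{itemize}

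\end{document}
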